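\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\title{A Short Proof of the Phong--Sturm Formula for the
Mabuchi Energy of a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $M\subset\PP^N$ be a smooth projective variety and let $\omega$ be the
Fubini--Study form. Each $\sigma\in SL(N+1,\C)$ gives another K\"ahler form
$\sigma^*\omega$ on $M$. The growth of Mabuchi's K-energy \cite{M} on this
family is one of the main links between canonical metrics and geometric
invariant theory, so one would like to read it off from the equations of $M$.

\medskip

For hypersurfaces, exact formulas were found by Tian \cite{T} and by Phong and
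Sturm \cite{PS1}; see also Lu \cite{Lu2}. For complete intersections, Lu
\cite{Lu1} computed the Futaki invariant. Phong and Sturm
\cite[Theorem 6]{PS2} then showed that the K-energy itself is the change in the
logarithm of a degenerate norm of the defining polynomials. Paul \cite{P} later
treated general varieties, but with different polynomials, namely the Chow form
and the hyperdiscriminant.

\medskip

The only proof of the complete intersection formula known to us is the original
one. It works on the family of all complete intersections and uses the metrized
Deligne pairing \cite{De,Z}, with its induction, projection and change of
metric isometries and its equivariance, together with a relative adjunction
formula with metrics.

\medskip

The purpose of this note is to give a proof in which $M$ and $\sigma$ stay
fixed. There are no pairings, no families and no derivatives along the group,
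and the one tool quoted is the Poincar\'e--Lelong formula. The main point is
that linear algebra gives the volume form of $M$ in the shape
\begin{equation}\label{idea}
\det(g_{i\bar j})\ =\ |h|^2\,e^{\xi}\,|z|^{-2m},
\end{equation}
where $e^\xi$ is the normalized Gram determinant of the gradients of the
defining polynomials, $m$ is an integer, and $h$ is a holomorphic function
{\it which does not change when $M$ is moved by $\sigma$}. This determines both
the entropy term and the Ricci term of the K-energy. One integration by parts
then shows that the integrals which mix $M$ with $\sigma M$ cancel.

\medskip

Several ingredients have appeared before. The closest argument is the treatment
of hypersurfaces in \cite[\S\S4--5]{PS1}, which starts from the same expression
for the K-energy and uses the Poincar\'e--Lelong formula, but differentiates
along paths in $SL(N+1,\C)$. The Ricci potential in Lemma 1 is due to Tian
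\cite{T} for hypersurfaces (see \cite[Lemma 2.1]{Lu2}), and was constructed
chart by chart for complete intersections in \cite[\S3]{Lu1}. The function $h$
is the coefficient of the classical Poincar\'e residue. Imposing the equations
one at a time follows \cite[\S5]{Lu1} and \cite[\S4.2]{PS2}, and Lemma 2 is the
standard integration by parts that underlies the Deligne metric. What we add is
the short derivation of (\ref{idea}), with the invariance of $h$, in any
codimension, and the observation that these two lemmas suffice.

\medskip

The theorem is stated in \S2.1 and proved in \S\S2.2--2.5. The formula of
\cite{PS2} for the Aubin--Yau functional is obtained on the way (Theorem 2). In
Section 3 we check that our norm is the one in \cite{PS2}. The definition
printed there needs a shift of one index and a choice of ambient space for one
quotient of forms, and we explain why both are forced.

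\section{The K-energy and the defining polynomials.}

\subsection{Statement.}

Let $F=(F_1,\dots,F_s)$ be homogeneous polynomials on $\C^{N+1}$, of degrees
$d_1,\dots,d_s$, which define a smooth complete intersection $M\subset\PP^N$ of
dimension $n=N-s\geq1$. Thus $dF_1,\dots,dF_s$ are linearly independent at
every point over $M$. We do not assume that $M$ is Fano. Put
$$
X_k=\{F_1=\cdots=F_k=0\},\qquad V_k=d_1\cdots d_k,\qquad
m=N+1-\sum_{k=1}^s d_k ,
$$
with $X_0=\PP^N$ and $V_0=1$. Write
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\omega=dd^c\log|z|^2$,
so that $V=\int_M\omega^n=V_s$. Using Euclidean norms on $\C^{N+1}$, its dual
and their exterior powers, set
$$
u_k=\log\frac{|F_k(z)|^2}{|z|^{2d_k}},\qquad
\xi=\log\frac{|dF_1\wedge\cdots\wedge dF_s|^2}{|z|^{2\sum(d_k-1)}},
$$
$$
I_k(F)=\int_{X_{k-1}}u_k\,\omega^{N-k+1},\qquad J(F)=\int_M\xi\,\omega^n .
$$
The degenerate norm is given by
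\begin{equation}\label{norm}
\log\|F\|_\cM^2\ =\ \frac{J(F)}{V}-\frac{m}{n+1}\sum_{k=1}^s\frac{I_k(F)}{V_k}.
\end{equation}

For $\sigma\in GL(N+1,\C)$, the polynomials $F^\sigma=F\circ\sigma^{-1}$ define
$\sigma M$. We denote the corresponding functions by $u_k^\sigma$ and
$\xi^\sigma$. Let
$$
\phi=\phi_\sigma=\log\frac{|\sigma z|^2}{|z|^2},\qquad
\omega_\phi=\omega+dd^c\phi=\sigma^*\omega,\qquad
\Phi_r=\phi\sum_{j=0}^r\omega_\phi^j\wedge\omega^{r-j},
$$
and let $E(X)=\int_X\Phi_r$ for any subvariety $X\subset\PP^N$ of pure
dimension $r$. The Aubin--Yau functional is ${\rm AY}_\omega(\phi)=E(M)/V$. As
in \cite[\S2.3]{PS2}, the K-energy is defined by the formula of Tian \cite{T}
and Chen \cite{C}:
\begin{equation}\label{K}
V\,\nu_\omega(\phi)\ =\ \int_M\log\frac{\omega_\phi^n}{\omega^n}\;\omega_\phi^n
\ -\ \int_M\Ric(\omega)\wedge\Phi_{n-1}\ +\ \frac{n\mu}{n+1}\,E(M),
\end{equation}
where $\mu=V^{-1}\int_M\Ric(\omega)\wedge\omega^{n-1}$.

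\medskip

{\bf Theorem 1. (Phong--Sturm)} {\it For every $\sigma\in SL(N+1,\C)$,}
$$
\nu_\omega(\phi_\sigma)\ =\ \log\frac{\|F^\sigma\|_\cM^2}{\|F\|_\cM^2}.
$$

\subsection{The volume form of a complete intersection.}

{\bf Lemma 1.} {\it Let $\sigma\in SL(N+1,\C)$. Then on $M$,}
$$
\Ric(\omega)=m\,\omega-dd^c\xi,\qquad\qquad
\log\frac{\omega_\phi^n}{\omega^n}=\xi^\sigma\circ\sigma-\xi-m\phi .
$$

{\it Proof.} Let $w_1,\dots,w_n$ be local coordinates on $M$ and let $z(w)$ be
a holomorphic lift to $\C^{N+1}\setminus\{0\}$. The vectors $e_0=z$ and
$e_j=\partial z/\partial w_j$ form a basis of $T=\bigcap_k\ker dF_k$, the
tangent space to the cone over $M$. The matrix
$g_{i\bar j}=\partial_i\partial_{\bar j}\log|z|^2$ is $|z|^{-2}$ times the Gram
matrix of the projections of $e_1,\dots,e_n$ to $z^\perp$. Hence
$$
\det(g_{i\bar j})=|e_0\wedge\cdots\wedge e_n|^2\,|z|^{-2(n+1)}.
$$
Since $\C^{N+1}/T$ has dimension $s$, any two non-zero alternating $s$-forms on
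it are proportional. So there is a number $h(w)\neq0$ with
\begin{equation}\label{h}
\det(e_0,\dots,e_n,v_1,\dots,v_s)=h(w)\,\det\big(dF_k(v_l)\big)
\quad\hbox{for all } v_1,\dots,v_s\in\C^{N+1}.
\end{equation}
Taking the $v_l$ constant shows that $h$ is holomorphic. Taking them to be an
orthonormal basis of $T^\perp$ gives
$|e_0\wedge\cdots\wedge e_n|=|h|\,|dF_1\wedge\cdots\wedge dF_s|$. As
$n+1-\sum(d_k-1)=m$, this proves (\ref{idea}). Applying $-dd^c\log$ to
(\ref{idea}) gives the first formula.

Now parametrize $\sigma M$ by $\sigma z(w)$. When $F,z,e_j,v_l$ are replaced by
$F^\sigma,\sigma z,\sigma e_j,\sigma v_l$, the left determinant in (\ref{h}) is
unchanged because $\det\sigma=1$, and the right one is unchanged by the chain
rule. So $h$ is the same for $\sigma M$ as for $M$. Dividing (\ref{idea}) for
$\sigma M$ by (\ref{idea}) for $M$ gives the second formula. \hfill$\Box$

\subsection{Integration by parts.}

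We write $[X]$ for the current of integration over $X$.

\medskip

{\bf Lemma 2.} {\it Let $X\subset\PP^N$ have pure dimension $r\geq1$, let $u$
be an integrable function on $X$, and let $a\in\R$. Then the current
$D=a\,\omega\wedge[X]+dd^c(u[X])$ satisfies}
$$
\langle D,\Phi_{r-1}\rangle\ =\ a\,E(X)+\int_X(u-a\phi)\,\omega_\phi^r
-\int_Xu\,\omega^r .
$$

{\it Proof.} By the definition of $dd^c$ on currents, the left side is
$\int_X(a\,\omega\wedge\Phi_{r-1}+u\,dd^c\Phi_{r-1})$. Now
$\omega\wedge\Phi_{r-1}=\Phi_r-\phi\,\omega_\phi^r$, and
$dd^c\Phi_{r-1}=\omega_\phi^r-\omega^r$ because
$dd^c\phi=\omega_\phi-\omega$. \hfill$\Box$

\medskip

We use the Poincar\'e--Lelong formula in the following form (see
\cite[\S16]{Ch} or \cite[Ch.~III]{Dem}), in which $X$ may be singular. If $P$
is a homogeneous polynomial of degree $a$ that vanishes identically on no
component of $X$, then $u=\log(|P|^2/|z|^{2a})$ is integrable on $X$, and $D$
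is the current of integration over $X\cap\{P=0\}$, counted with intersection
multiplicities.

\subsection{The Aubin--Yau functional.}

{\bf Theorem 2.} {\it For every $\sigma\in GL(N+1,\C)$,}
$$
\frac{E(M)}{V}\ =\ \sum_{k=1}^s\frac{I_k(F^\sigma)-I_k(F)}{V_k}
\ +\ \log|\det\sigma|^2 .
$$

{\it Proof.} Every component of $X_k$ has dimension at least $N-k\geq s-k$. It
therefore contains a common zero of $F_{k+1},\dots,F_s$, that is, a point of
$M$, and there $dF_1,\dots,dF_k$ are independent. So $X_k$ has pure dimension
$N-k$, and $F_k$ cuts it out of $X_{k-1}$ with multiplicity one.

Apply Lemma 2 with $X=X_{k-1}$, $u=u_k$ and $a=d_k$, so that $D=[X_k]$. Since
$u_k-d_k\phi=u_k^\sigma\circ\sigma$ and $\omega_\phi=\sigma^*\omega$, we get
$$
E(X_k)=d_k\,E(X_{k-1})+I_k(F^\sigma)-I_k(F).
$$
Dividing by $V_k$ and summing over $k$,
\begin{equation}\label{tel}
\frac{E(X_s)}{V_s}\ =\ E(\PP^N)+\sum_{k=1}^s\frac{I_k(F^\sigma)-I_k(F)}{V_k}.
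\end{equation}

It remains to see that $E(\PP^N)=\log|\det\sigma|^2$. Neither side changes when
$\sigma$ is multiplied on the left or right by a unitary matrix, so we may take
$\sigma={\rm diag}(\lambda_0,\dots,\lambda_N)$. The derivation of (\ref{tel})
is also valid for $s=N$ and $F=(z_1,\dots,z_N)$. In that case $X_N$ is the
point $[1:0:\cdots:0]$ and $F_k^\sigma=z_k/\lambda_k$, so (\ref{tel}) reads
$\log|\lambda_0|^2=E(\PP^N)-\sum_{k=1}^N\log|\lambda_k|^2$. \hfill$\Box$

\subsection{Proof of Theorem 1.}

The second formula of Lemma 1 and the change of variables by $\sigma$ give
$$
\int_M\log\frac{\omega_\phi^n}{\omega^n}\;\omega_\phi^n
\ =\ J(F^\sigma)-\int_M(\xi+m\phi)\,\omega_\phi^n .
$$
The first formula of Lemma 1 shows that $\mu=m$. Combined with Lemma 2 for
$X=M$, $u=-\xi$ and $a=m$, it also gives
$$
\int_M\Ric(\omega)\wedge\Phi_{n-1}
\ =\ m\,E(M)+J(F)-\int_M(\xi+m\phi)\,\omega_\phi^n .
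$$
When these are substituted in (\ref{K}), the last integrals cancel, leaving
$$
V\,\nu_\omega(\phi)\ =\ J(F^\sigma)-J(F)-\frac{m}{n+1}\,E(M).
$$
By Theorem 2 with $\det\sigma=1$ and the definition (\ref{norm}), the right
side is $V\big(\log\|F^\sigma\|^2_\cM-\log\|F\|^2_\cM\big)$. \hfill$\Box$

\section{Comparison with the norm of Phong and Sturm.}

In our notation, the expression for $\log\|F\|_\cM^2$ displayed before
Theorem 6 in the arXiv version of \cite{PS2} is
\begin{equation}\label{PS}
-\frac{m}{n+1}\sum_{k=1}^s\frac1{d_k}\cdot\frac{1}{V_{k-1}}
\int_{X_{k-1}}u_k\,\omega^{N-k+1}
\ +\ \frac1V\sum_{k=1}^s\int_M\log Q_k\;\omega^n ,
\end{equation}
where
$$
Q_k=\frac{\omega^{r-1}\wedge dd^c\big(|F_k|^2/|z|^{2d_k}\big)}{\omega^r}
\quad\hbox{is computed on } X_{k-1},\qquad r=N-k+1 .
$$
Here we have made two adjustments to the printed text.

\medskip

a) The average in the first sum is printed as $\frac1{V_k}\int_{X_k}$. The
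degree of the integrand forces the domain to be $X_{k-1}$, whose volume is
$V_{k-1}$. With this reading, multiplying $F_k$ by $\lambda$ multiplies the
norm by $|\lambda|^{q_k}$, where $q_k=1-\frac{m}{(n+1)d_k}$. These are the
weights stated in \cite{PS2}.

\medskip

b) The quotient $Q_k$ is printed with $n$ in place of $r$. It comes from the
adjunction formula \cite[Theorem 4]{PS2} for a hypersurface in an ambient
manifold, whose dimension is there called $n$. At the $k$-th step that manifold
is $X_{k-1}$, which is smooth near $M$ and has dimension $r$. The first remark
below shows that neither $M$ nor $\PP^N$ can be used instead.

\medskip

The first sum in (\ref{PS}) is the sum in (\ref{norm}), since
$d_kV_{k-1}=V_k$. For the second, fix $[z]\in M$ with $|z|=1$. The tangent
space of $X_{k-1}$ at $[z]$ is identified isometrically with
$W=z^\perp\cap\bigcap_{j<k}\ker dF_j$. Because $F_k(z)=0$, the form
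$dd^c(|F_k|^2/|z|^{2d_k})$ equals
$\frac{\sqrt{-1}}{2\pi}dF_k\wedge\overline{dF_k}$ on $W$, so $rQ_k$ is the
squared norm of the restriction of $dF_k$ to $W$. Every $dF_j$ annihilates the
vector $z$, so this is also the squared distance from $dF_k$ to the span of
$dF_1,\dots,dF_{k-1}$. By Gram--Schmidt,
$$
Q_1\cdots Q_s=\frac{n!}{N!}\,e^{\xi}\qquad\hbox{on } M .
$$
Thus (\ref{PS}) and (\ref{norm}) differ by the constant $\log(n!/N!)$, which
drops out of the ratio of norms. Theorem 1 is therefore Theorem 6 of
\cite{PS2}.

\medskip

{\it Remark.} If $Q_k$ is computed on $M$, it vanishes identically. If every
$Q_k$ is computed on $\PP^N$, nothing changes for $s=1$, but the formula
becomes false for $s=2$. Indeed, let $N=3$, $F=(z_0,z_1)$ and
$\sigma z=(z_0,z_1-z_0,z_2,z_3)$. Then $\phi_\sigma=0$ on $M$, so
$\nu_\omega(\phi_\sigma)=0$. But $F^\sigma=(z_0,z_0+z_1)$, so the first sum in
(\ref{PS}) is unchanged while the second would increase by $\log2$.

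\medskip

{\it Remark.} For $|\det\sigma|=1$, Theorem 2 is Theorem 5 of \cite{PS2}, with
the averages normalized as in a). That theorem is stated for all of
$GL(N+1,\C)$ without the term $\log|\det\sigma|^2$. Scalar matrices show that
the term is needed.

\begin{thebibliography}{PS2}

\bibitem[C]{C} X.X. Chen, {\it On the lower bound of the Mabuchi energy and its
application}, Internat. Math. Res. Notices (2000), no. 12, 607--623.

\bibitem[Ch]{Ch} E.M. Chirka, {\it Complex Analytic Sets}, Kluwer, 1989.

\bibitem[De]{De} P. Deligne, {\it Le d\'eterminant de la cohomologie},
Contemp. Math. {\bf 67} (1987), 93--177.

\bibitem[Dem]{Dem} J.-P. Demailly, {\it Complex Analytic and Differential
Geometry}, online book, Institut Fourier, 2012.

\bibitem[Lu1]{Lu1} Z. Lu, {\it On the Futaki invariants of complete
intersections}, Duke Math. J. {\bf 100} (1999); arXiv:math/0505578.

\bibitem[Lu2]{Lu2} Z. Lu, {\it K energy and K stability on hypersurfaces},
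Comm. Anal. Geom. {\bf 12} (2004); arXiv:math/0108009.

\bibitem[M]{M} T. Mabuchi, {\it K-energy maps integrating Futaki invariants},
T\^ohoku Math. J. {\bf 38} (1986), 575--593.

\bibitem[P]{P} S.T. Paul, {\it Hyperdiscriminant polytopes, Chow polytopes, and
Mabuchi energy asymptotics}, Ann. of Math. {\bf 175} (2012); arXiv:0811.2548.

\bibitem[PS1]{PS1} D.H. Phong and J. Sturm, {\it Stability, energy functionals,
and K\"ahler--Einstein metrics}, Comm. Anal. Geom. {\bf 11} (2003);
arXiv:math/0203254.

\bibitem[PS2]{PS2} D.H. Phong and J. Sturm, {\it The Futaki invariant and the
Mabuchi energy of a complete intersection}, Comm. Anal. Geom. {\bf 12} (2004);
arXiv:math/0312529.

\bibitem[T]{T} G. Tian, {\it The K-energy on hypersurfaces and stability},
Comm. Anal. Geom. {\bf 2} (1994), 239--265.

\bibitem[Z]{Z} S. Zhang, {\it Heights and reductions of semi-stable varieties},
Compositio Math. {\bf 104} (1996), 77--105.

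\end{thebibliography}

\end{document}
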